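# A short proof of the Fang–Lin theorem on non-bipartite graphs without theta subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Lin determined, for even $q$ and large $n$, all non-bipartite $\theta(1,q,r)$-free graphs of order $n$ with maximum size, and all those with maximum spectral radius. We give one short proof of both results by counting the non-edges across a maximum cut. The only outside tools are the Perron–Frobenius theorem and the Rayleigh principle. The proof works for $n\ge C(q+r)^3$, where $C$ is an absolute constant.

## 1. Introduction

Let $q,r\ge2$ with $q$ even. Let $F=\theta(1,q,r)$ consist of three internally disjoint paths of lengths $1,q,r$ with the same ends. Thus $F$ is a cycle on $k=q+r$ vertices with one chord. If $r$ is even, we assume by symmetry that $q\le r$. We write $e(G)$, $\mathbf A_G$ and $\rho(G)$ for the size, adjacency matrix and spectral radius of a graph $G$.

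### The theorem

Take $K_{\alpha,\beta}$ with parts $A_0,B_0$ of sizes $\alpha,\beta$, and fix $a\in A_0$ and $b\in B_0$. The *model* $M_{\alpha,\beta}$ is obtained by adding $t$ new vertices as follows.

| Case | $t$ | Construction | Size | Name in [4] |
|---|---|---|---|---|
| I: $r$ even | 1 | add $w$ adjacent to $a$ and $b$ | $\alpha\beta+2$ | $K_{\alpha,\beta}\bullet K_3$ |
| II: $r$ odd, $q=2$ | 1 | add $w$ adjacent to $a$ and $b$, and delete $ab$ | $\alpha\beta+1$ | $SK_{\alpha,\beta}$ |
| III: $r$ odd, $q\ge4$ | 2 | add two vertices forming a triangle with $b$ | $\alpha\beta+3$ | $K_{\alpha,\beta}\circ K_3$ |

We always take $\alpha+\beta=n-t$. The model is *balanced* if $|\alpha-\beta|\le1$. Put
$$M^*=M_{\lceil (n-t)/2\rceil,\lfloor (n-t)/2\rfloor}.$$

In Cases I and II, let $X\subseteq A_0\setminus\{a\}$ and $Y\subseteq B_0\setminus\{b\}$. Form $M_{\alpha,\beta}(X,Y)$ by replacing each edge $vb$ with $v\in X$, and each edge $va$ with $v\in Y$, by the edge $vw$. This does not change the size. In Case III we allow only $X=Y=\varnothing$, so that $M_{\alpha,\beta}(X,Y)=M_{\alpha,\beta}$. Define two families, both with $|\alpha-\beta|\le 1$:

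- $\mathcal G(n)$ consists of the graphs $M_{\alpha,\beta}(X,Y)$ of Case I with $|X||Y|\le1$.
- $\mathcal H(n)$ consists of the graphs $M_{\alpha,\beta}(\varnothing,Y)$ of Case II with $Y\ne B_0\setminus\{b\}$.

These are the families in Definitions 1.2 and 1.1 of [4]. In the notation used there, $(w_1,w_2,w_3,X_1,Y_1)=(b,a,w,X,Y)$ for the first, and $(u_1,u_2,X_1)=(w,a,Y\cup\{b\})$ for the second.

**Theorem 1.** *There is an absolute constant $C$ such that the following holds for $n\ge Ck^3$. Among the non-bipartite $F$-free graphs of order $n$:*

*(a) the graphs of maximum size are exactly the members of $\mathcal G(n)$ if $q=r=2$, the members of $\mathcal H(n)$ in Case II, and the balanced models otherwise;*

*(b) $M^*$ is the unique graph of maximum spectral radius.*

*In particular, the graph of maximum spectral radius also has maximum size.*

### Previous work

For fixed $q,r$ and sufficiently large $n$, Theorem 1 is due to Fang and Lin [4, Theorems 1.2 and 1.3]. Li, Sun and Wei [8] had earlier treated $\theta(1,2,3)$ and $\theta(1,2,4)$.

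The proof in [4] is the only proof of the full theorem that I know. It has 22 claims, with separate case analyses for (a) and (b). Its inputs are:

- the Erdős–Simonovits stability theorem and its spectral version;
- Simonovits' critical edge theorem and its spectral version;
- a vertex-deletion inequality for $\rho$;
- the non-bipartite extremal theorems of Caccetta and Jia [1], Lin, Ning and Wu [9], and Guo, Lin and Zhao [6].

More recently, O and Wu [10] gave a general reduction from the spectral problem to the size problem for certain colour-critical graphs, including $\theta(1,2,2)$. It also rests on spectral stability, and its hypothesis on the extremal size excludes Cases II and III. Wu and Lu [12] showed that the last assertion of Theorem 1 does not extend to all colour-critical graphs. For a forbidden odd cycle, Zou, Li and Peng [13] proved edge and spectral structure theorems with $n$ linear in the cycle length.

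### What is new

The proof below uses none of these results. Both parts of Theorem 1 follow from one structural statement, Proposition 2, which does not assume that the graph is extremal. This proposition and the cubic bound on $n$ go beyond [4].

Several individual devices are known. Taking the cut defined by a neighbourhood is the idea of Erdős' proof of Turán's theorem [3] and Füredi's proof of stability [5]; see also [7] for the spectral setting. The two-step bound on $\rho^2$ in (3) appears in [2]. Moving edges towards larger eigenvector entries is the method of [11]. Deleting the vertex with the smallest entry is used in [10], and routing paths through a dense bipartite graph is used in [4, 13].

### Conventions and the structural statement

To obtain $C$, it suffices to take an arbitrary sequence of instances with $n/k^3\to\infty$ and prove the conclusion for all late terms. All $o(\cdot)$ terms refer to this limit and are uniform over vertices. All $O(\cdot)$ constants are absolute.

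A *Perron vector* of a possibly disconnected graph is a nonnegative eigenvector $x$ for $\rho$ whose largest entry is $1$. We write $x(U)=\sum_{v\in U}x_v$.

**Proposition 2.** *Let $G$ be a non-bipartite $F$-free graph of order $n$ with Perron vector $x$, and suppose that*
$$\max\{e(G),\rho(G)^2\}\ge \frac{(n-t)^2}{4}-\frac n5. \tag{1}$$
*Then $G$ is a spanning subgraph of some $M_{\alpha,\beta}(X,Y)$ with $\alpha,\beta=n/2+o(n)$. In Cases I and II this can be arranged so that:*

*(i) $x_w$ is a smallest entry of $x$;*

*(ii) if $r\ge3$ and $G$ contains a triangle, then $r$ is even and $X=Y=\varnothing$.*

## 2. Perron vectors and the models

**Lemma 3.** *Let $G$ have order $n$, Perron vector $x$ and spectral radius $\rho\ge n/2-o(n)$. Suppose that $V(G)$ is partitioned into sets $A,B$ of size $n/2+o(n)$, and that every vertex has $o(n)$ neighbours in its own part. Then $\rho=n/2+o(n)$,*
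$$\sum_v(1-x_v)=o(n),\qquad\text{and}\qquad x_v=\frac{2d(v)}n+o(1)\ \text{ for all }v.$$

*Proof.* The maximum degree is at most $n/2+o(n)$, so $\rho=n/2+o(n)$. Say $x_u=1$ with $u\in A$. The eigenvalue equation at $u$ gives $x(B)\ge\rho-o(n)=|B|-o(n)$. Hence some vertex of $B$ has entry $1-o(1)$, and the equation at that vertex gives $x(A)\ge|A|-o(n)$. So $\sum_v(1-x_v)=o(n)$. It follows that $\rho x_v=x(N(v))=d(v)-o(n)$ for every $v$. ∎

**Lemma 4.** *Let $M=M_{\alpha,\beta}$ with $\alpha,\beta=n/2+o(n)$. Then $M$ is non-bipartite and $F$-free, and $\rho(M)^2=\alpha\beta+O(1)$. Moreover $\rho(M)\le\rho(M^*)$, with equality only if $M\cong M^*$.*

*Proof.* Each model contains a triangle or a $5$-cycle. In Case I, both odd cycles of a copy of $F$ would pass through $w$. Then $w$ would be an end of the chord, although $d(w)=2$. In Cases II and III, $M$ has no cycle of length $q+1$. So $M$ is $F$-free.

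The average degree of $M$ is $n/2-o(n)$, so Lemma 3 applies to $\rho=\rho(M)$ and the Perron vector $x$ of $M$. Let $K$ be $K_{\alpha,\beta}$ with the new vertices left isolated. Let $y$ equal $1$ on $A_0$, $\sqrt{\alpha/\beta}$ on $B_0$, and $0$ on the new vertices. Then $\mathbf A_Ky=\sqrt{\alpha\beta}\,y$, and so
$$(\rho-\sqrt{\alpha\beta})\,x^{\mathsf T}y=x^{\mathsf T}(\mathbf A_M-\mathbf A_K)y=-2\delta+o(1),$$
where $\delta=1$ in Case II and $\delta=0$ otherwise. Indeed, each added edge contributes $o(1)$, because a new vertex $v$ has $x_v=o(1)$ and $y_v=0$. Deleting $ab$ contributes $-x_ay_b-x_by_a=-2+o(1)$.

Both $x^{\mathsf T}y$ and $\rho+\sqrt{\alpha\beta}$ equal $n+o(n)$. Therefore
$$\rho^2=\alpha\beta-2\delta+o(1).$$
Since $\alpha\beta$ is an integer, an unbalanced $M$ has $\rho(M)<\rho(M^*)$.

In Cases I and II, $M_{\alpha,\beta}\cong M_{\beta,\alpha}$, so we are done. In Case III, rescale $x$ to equal $1$ on $A_0$. It then equals $\alpha/\rho$ on $B_0\setminus\{b\}$ and $x_b/(\rho-1)$ on the new vertices. The remaining eigenvalue equations are
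$$\rho x_b=\alpha+\frac{2x_b}{\rho-1},\qquad \rho=\frac{(\beta-1)\alpha}{\rho}+x_b.$$
Eliminating $x_b$ gives $(\rho^2-\alpha\beta)(\rho^2-\rho-2)=2\alpha$. For fixed $\alpha\beta$, the left side is strictly increasing for $\rho\ge\sqrt{\alpha\beta}$. So when there are two balanced models, the one with larger $\alpha$, namely $M^*$, has strictly larger spectral radius. ∎

## 3. Proof of Proposition 2

Write $\rho=\rho(G)$. Fix a partition $V(G)=A\cup B$ maximising the number $e(A,B)$ of *cross* edges, and call the other edges *inner*. A *missing pair* is a non-adjacent pair with one vertex in each part. Let $m$ be the number of missing pairs, and let $m(v)$ be the number that contain $v$.

### Step 1. The cut is almost complete

No neighbourhood $N(v)$ contains a path $z_1\cdots z_{k-1}$, since the edges $vz_1,vz_q,vz_{k-1}$ would complete a copy of $F$. So every nonempty subgraph of $G[N(v)]$ has a vertex of degree less than $k$, namely an end of a longest path. Deleting such vertices one at a time gives
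$$e(N(v))\le kn. \tag{2}$$
Choose $u$ with $x_u=1$. Applying the eigenvalue equation twice gives
$$\rho^2\le\sum_{v\in N(u)}d(v)=2e(N(u))+e\big(N(u),V(G)\setminus N(u)\big)\le 2kn+e(A,B). \tag{3}$$
By (1) and $\rho\ge2e(G)/n$, we have $\rho^2\ge n^2/4-O(n)$. Thus $|A||B|-m\ge n^2/4-O(kn)$, and so
$$m=O(kn),\qquad |A|,|B|=n/2+o(n).$$

Put $L=k\sqrt m+k=O(\sqrt{k^3n})=o(n)$. We have the following property.

**(K)** *If $A'\subseteq A$ and $B'\subseteq B$ each have at least $L$ vertices, then there is a $K_{k,k}$ between them.*

Indeed, random $k$-subsets of $A'$ and $B'$ span on average at most $k^2m/L^2<1$ missing pairs.

### Step 2. Counting missing pairs

The non-bipartite graph $F$ becomes bipartite on deleting one edge: the chord if $r$ is even, and an edge of the path of length $q$ if $r$ is odd. Hence $K_{k,k}$ with an edge added inside one part contains $F$.

Let $uv$ be an inner edge, say in $A$. If $u,v$ had at least $L$ common neighbours in $B$, then applying (K) to these neighbours and $A\setminus\{u,v\}$ would give a copy of $F$. Therefore
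$$m(u)+m(v)\ge n/2-o(n)\qquad\text{for every inner edge }uv. \tag{4}$$

Suppose a vertex $v$ has $i$ neighbours in its own part. By maximality of the cut, it has at least $i$ in the other part. Each pair of its neighbours in opposite parts is either missing or an edge within $N(v)$. So (2) gives $i^2\le m+kn=O(kn)$.

By (4), every inner edge has an end $v$ with $m(v)\ge n/5$, and there are at most $10m/n=O(k)$ such vertices. Hence there are $O(k\sqrt{kn})=o(n)$ inner edges. Also Lemma 3 applies, giving $\|x\|^2=n-o(n)$ and
$$x_v=1-2m(v)/n+o(1)\qquad\text{for every }v. \tag{5}$$

We can now sharpen the bound on $m$. Let $x_A,x_B$ be the restrictions of $x$ to the two parts. Applying the Cauchy–Schwarz inequality to the cross edges,
$$\rho\|x\|^2=2\sum_{uv\in E(G)}x_ux_v\le2\sqrt{e(A,B)}\,\|x_A\|\|x_B\|+o(n)\le\sqrt{e(A,B)}\,\|x\|^2+o(n).$$
So $\rho\le\sqrt{e(A,B)}+o(1)$. Thus both $\rho^2$ and $e(G)$ are at most $e(A,B)+o(n)\le n^2/4-m+o(n)$. By (1), every set $U$ of at most four vertices satisfies
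$$\sum_{v\in U}m(v)\le m+4\le\Big(\frac t2+\frac15\Big)n+o(n). \tag{6}$$

### Step 3. Paths

Call a vertex *big* if it has at least $L+2k$ neighbours in the other part, and *small* otherwise. A small vertex has $m(v)=n/2-o(n)$, so by (6) there are at most two small vertices. Call an edge *good* if it is a cross edge with two big ends.

**(P)** *Let $a\in A$ and $b\in B$ be big, and let $\ell\le k$ be odd and positive. If $\ell=1$, assume that $ab$ is an edge. Then for every set $Z$ of at most $k$ vertices there is an $a$–$b$ path of $\ell$ good edges whose interior avoids $Z$.*

To see this for $\ell\ge3$, remove $Z$, $a$, $b$ and the small vertices from $N(a)\cap B$ and $N(b)\cap A$. At least $L$ vertices remain in each set. By (K) there is a $K_{k,k}$ between them. Take a path of length $\ell-2$ in it and attach $a$ and $b$.

Applying (P) with $\ell=r$, and with $Z$ the vertex set of a $(q+1)$-cycle, gives:

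**(C)** *If $r$ is odd, then no cycle of length $q+1$ contains a good edge.*

### Step 4. Cases I and II

Here the bound in (6) is $0.7n+o(n)$. Let $w$ minimise $x_w$. By (5), $m(w)\ge m(v)-o(n)$ for all $v$. Since $G$ is not bipartite, it has an inner edge, so (4) gives $m(w)\ge n/4-o(n)$.

An inner edge $uv$ avoiding $w$ would give $m(u)+m(v)+m(w)\ge0.75n-o(n)$, contrary to (6). So $G-w$ is bipartite, with parts $A_0=A\setminus\{w\}$ and $B_0=B\setminus\{w\}$. Every $v\ne w$ is big, because
$$2m(v)\le m(v)+m(w)+o(n)\le0.7n+o(n).$$

As $G$ is not bipartite, $w$ has neighbours $a\in A_0$ and $b\in B_0$. Choose them adjacent if possible. Then $ab$ is an edge exactly when $G$ contains a triangle. Put
$$X=(N(w)\cap A_0)\setminus\{a\},\qquad Y=(N(w)\cap B_0)\setminus\{b\}.$$

If $ab$ is not an edge, then $N(w)$ is independent, so $G\subseteq M_{\alpha,\beta}(X,Y)$ and (ii) is vacuous. Suppose $ab$ is an edge. It is good, so (C) rules out Case II. Hence $r$ is even.

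- If $r=2$, then $k=4$, and by Step 1 $N(w)$ contains no path on three vertices. So $b$ has no neighbour in $X$, and $a$ has none in $Y$.
- If $r\ge4$, suppose that $a'\in X$. By (P), take an $a$–$b$ path of length $q-1$ avoiding $w$ and $a'$. Then take an $a'$–$b$ path of length $r-1$ whose interior avoids $w$ and the first path. With $wa$, $wa'$ and the chord $wb$, these paths form $F$. So $X=\varnothing$, and symmetrically $Y=\varnothing$.

In both cases $G\subseteq M_{\alpha,\beta}(X,Y)$, and (i) and (ii) hold.

### Step 5. Case III

No vertex $z$ has big neighbours in both parts. Otherwise (P) joins two such neighbours by a path of $q-1\ge3$ good edges avoiding $z$, contrary to (C). Every big vertex has a big neighbour in the other part, so no inner edge joins two big vertices.

Colour the big vertices by their parts, and give each small vertex one of the two colours that does not appear on its big neighbours. No such colouring is proper, since $G$ is not bipartite. So there are two adjacent small vertices $s,s'$ whose colours are forced and equal. That is, both have big neighbours, and all of these lie in one part, say $B$.

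Let $b$ be any big neighbour of $s$ and $b'$ any big neighbour of $s'$. Suppose $b\ne b'$. Applying (6) to $\{s,s',b,b'\}$ gives $m(b)+m(b')\le n/5+o(n)$. So $b$ and $b'$ have a common big neighbour $a\in A$. By (P) there is an $a$–$b$ path of $q-3$ good edges avoiding $s,s',b'$. Together with the path $b\,s\,s'\,b'\,a$, it forms a cycle forbidden by (C).

Hence $s$ and $s'$ have the same unique big neighbour $b$. So $G\subseteq M_{\alpha,\beta}$, where $A_0$ and $B_0$ are the sets of big vertices in $A$ and $B$. ∎

## 4. Proof of Theorem 1

By Lemma 4, $M^*$ is non-bipartite and $F$-free, and both $e(M^*)$ and $\rho(M^*)^2$ equal $(n-t)^2/4+O(1)$. So a graph $G$ that is extremal for either problem satisfies (1). Let $x$ be a Perron vector of $G$. Proposition 2 gives $G\subseteq M'=M_{\alpha,\beta}(X,Y)$. Put $M=M_{\alpha,\beta}$.

**(a)** If $G$ has maximum size, then
$$e(G)\le e(M')=e(M)\le e(M^*)\le e(G).$$
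So $G=M'$ and $M$ is balanced. This settles Case III. In the other cases, note that $X\cup Y\subseteq N(w)$ and that $X$ is completely joined to $Y$.

- In Case I with $r\ge4$, $G$ contains the triangle $wab$, so $X=Y=\varnothing$ by (ii).
- If $q=r=2$, then $N(w)$ contains no path on three vertices. So $|X||Y|\le1$ and $G\in\mathcal G(n)$.
- In Case II, $G$ is triangle-free by (ii), so by symmetry we may assume $X=\varnothing$. If $Y=B_0\setminus\{b\}$, then $a$ is a leaf and $G$ is bipartite. Hence $Y\ne B_0\setminus\{b\}$ and $G\in\mathcal H(n)$.

Conversely, every listed graph has $e(M^*)$ edges, so it remains to check that each is non-bipartite and $F$-free. Lemma 4 covers the models.

A member of $\mathcal G(n)$ contains the triangle $wab$, and all its triangles contain $w$. Since $N(w)$ spans only disjoint edges, no two triangles share an edge. So it is $\theta(1,2,2)$-free.

In a member of $\mathcal H(n)$, every odd cycle contains $w$ and $N(w)$ is independent. So it is triangle-free, and hence $F$-free. It contains the $5$-cycle $w\,a\,b'\,a'\,b$ for any $a'\in A_0\setminus\{a\}$ and $b'\in B_0\setminus(Y\cup\{b\})$.

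**(b)** Suppose $G$ has maximum spectral radius. In Case III we have $M'=M$. Otherwise, $M$ arises from $M'$ by moving edge ends from $w$ to $a$ or $b$, and $x_w\le\min\{x_a,x_b\}$ by (i). With the Rayleigh principle and Lemma 4, this gives
$$\rho(G)\|x\|^2=x^{\mathsf T}\mathbf A_Gx\le x^{\mathsf T}\mathbf A_{M'}x\le x^{\mathsf T}\mathbf A_Mx\le\rho(M)\|x\|^2\le\rho(M^*)\|x\|^2.$$
Since $\rho(G)\ge\rho(M^*)$, equality holds throughout. So $M\cong M^*$, and $x$ is the Perron vector of the connected graph $M$. In particular $x$ is positive, which forces $G=M'$. In Cases I and II, comparing the eigenvalue equations of $G$ and $M$ at $w$ gives $x(X\cup Y)=0$, so $X=Y=\varnothing$. Thus in every case $G=M\cong M^*$. ∎
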